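\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amssymb,amsmath,amsthm}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[theo]{Remark}
\newtheorem{defin}[theo]{Definition}

\newcommand{\Rm}{\mathbb{R}}
\newcommand{\Pm}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\Dr}{\mathfrak{D}}
\newcommand{\dm}{\mathfrak{d}}
\newcommand{\hp}{\hat\pi}
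\newcommand{\eps}{\varepsilon}
\newcommand{\Ind}{\mathbf{1}}
\DeclareMathOperator{\osc}{osc}

\title{Clustering Transitions for the Fleming-Viot Particle System\\ in a Large Periodic Medium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Fleming-Viot system of $N$ particles driven by a centred periodic diffusion, killed at a periodic rate and at the boundary of a smooth domain of size $R$. Letting $N$ and $R$ tend to infinity together, we find two transitions. If $N\gg R^2$, the particles settle on the Dirichlet ground state of the homogenised operator. If $N\asymp R^2$, they converge to a measure-valued process with both boundary killing and genetic drift. If $R\ll N\ll R^2$, they form one cluster of diameter $O(\sqrt N)$, which converges to a Brownian motion \emph{reflected} at the absorbing boundary. If $N\asymp R$, this Brownian motion can acquire a drift that the driving process does not have. The drift is given by an explicit cell problem.
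\end{abstract}

\section{Introduction and main results}

The Fleming-Viot particle system of Burdzy, Ho{\l}yst and March \cite{BHM} approximates a killed Markov process conditioned on survival. It consists of $N$ particles, and each particle that dies is replaced by a copy of a survivor. Tough \cite{Tough} proved that, for a fixed driving diffusion, colours inherited through these replacements evolve over times of order $N$ as a Wright-Fisher process. One of his motivations was \emph{clustering} in Monte Carlo simulations of large nuclear reactors, where ancestral lines coalesce before the particles have had time to cross the domain.

Clustering cannot be seen by fixing the domain and letting $N\to\infty$. Here we let the domain grow with $N$ and determine what the particle system then computes. Our main theorem, Theorem \ref{theo:reflected}, identifies the motion of the clustered system in a heterogeneous medium with an absorbing boundary.

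Throughout, $a$, $b$ and $\kappa$ are smooth $\mathbb Z^d$-periodic functions on $\Rm^d$, with $a$ a symmetric positive definite matrix, $b$ a vector and $\kappa>0$. We put
\[
L_0=\frac12\sum_{j,k}a_{jk}\partial_j\partial_k+b\cdot\nabla,\qquad L=L_0-\kappa,\qquad \Gamma(f,g)=\nabla f\cdot a\nabla g .
\]
We fix a bounded connected open set $D\subset\Rm^d$ with $C^\infty$ boundary, and write $D_R=RD$. The colour space $\K$ is a compact metric space.

\begin{defin}[Fleming-Viot multi-colour process]
There are $N$ particles $(X^i_t,\eta^i_t)\in D_R\times\K$. Between deaths, the positions are independent diffusions with generator $L_0$ and the colours are constant. A particle dies at rate $\kappa(X^i_t)$ (a \emph{soft killing}) and whenever it reaches $\partial D_R$ (a \emph{hit}). It then takes the position, colour and ancestry of one of the other particles, chosen uniformly.
\end{defin}

Almost surely, deaths occur one at a time and do not accumulate; see \cite{GK} and \cite[Section 3]{Vill}. All limits below are taken as $N\to\infty$ with $R=R_N\to\infty$, and initial configurations are deterministic. We study
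\[
\mu^N_t=\frac1N\sum_{i=1}^N\delta_{(X^i_{R^2t}/R,\ \eta^i_{R^2t})}
\]
and its spatial marginal $\bar\mu^N_t$.

\subsection{The cell problem}

On the torus, $L$ has a principal eigenvalue $-\lambda<0$, a smooth right eigenfunction $\phi>0$ and a left eigenmeasure $\pi$. We normalise them by $\pi(1)=\pi(\phi)=1$, and note that $\lambda=\pi(\kappa)$. The rate of genetic drift found in \cite{Tough} is
\[
\Theta=2\lambda\,\pi(\phi^2).
\]
The process on $\Rm^d$ conditioned never to be killed has generator
\[
\Q f=\phi^{-1}(L+\lambda)(\phi f)=L_0f+\Gamma(\log\phi,f).
\]
Its invariant law on the torus is $\hp=\phi\pi$. We assume throughout that this process is centred:
\begin{equation}\label{eq:centred}
\hp(b+a\nabla\log\phi)=0 .
\end{equation}
This holds, for example, if $L_0$ is reversible on the torus. By \eqref{eq:centred} there is a smooth periodic vector field $\chi$ such that $\xi(x)=x+\chi(x)$ satisfies $\Q\xi=0$. There is also a smooth periodic solution $\zeta$ of $\Q\zeta=\Theta-2\lambda\phi$. We define
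\begin{equation}\label{eq:Av}
A_{jk}=\hp\big(\Gamma(\xi_j,\xi_k)\big),\qquad \A=\frac12\sum_{j,k}A_{jk}\partial_j\partial_k,\qquad v_j=-\hp\big(\Gamma(\zeta,\xi_j)\big).
\end{equation}
The positive definite matrix $A$ is the usual homogenised covariance \cite{BLP}. The vector $v$ will measure an effect of the finite population size.

\subsection{The killed Wright-Fisher process}

Let $G$ be $D$ or an open half-space. Let $\mathcal M$ be the set of sub-probability measures on $G\times\K$, which is compact in the vague topology. We write $|Z|$ for the mass of $Z\in\mathcal M$. Let $\T$ be the set of compactly supported functions $f(y,\eta)$ on $\bar G\times\K$ that vanish for $y\in\partial G$ and have jointly continuous $y$-derivatives of all orders.

\begin{defin}\label{defin:Z}
A \emph{killed Wright-Fisher process} of rate $\theta\geq0$ is a continuous $\mathcal M$-valued process $Z$ such that, for each $f\in\T$,
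\[
Z_t(f)-Z_0(f)-\int_0^tZ_s(\A f)\,ds
\]
is a martingale with quadratic variation $\theta\int_0^t\big(|Z_s|Z_s(f^2)-Z_s(f)^2\big)ds$.
\end{defin}

Samples from $Z_t$ have a simple description. In the \emph{killed Moran model}, $n$ coloured particles move as independent Brownian motions with generator $\A$. A particle that leaves $G$ is sent to a cemetery $\partial$ for ever. For each ordered pair of living particles, the second takes the state of the first at rate $\theta/2$. The following is proved in Appendix \ref{app}.

\begin{prop}\label{prop:unique}
A killed Wright-Fisher process is Markov, and its law is determined by $\theta$ and $Z_0$. If $\hat Z_t=Z_t+(1-|Z_t|)\delta_\partial$, then $\E[\hat Z_t^{\otimes n}]$ is the law at time $t$ of the killed Moran model started from $\E[\hat Z_0^{\otimes n}]$.
\end{prop}

The martingale problem is unchanged when $Z$ is multiplied by a constant, so $Z_t/|Z_t|$ is also Markov. For $\theta=0$ it is the law of Brownian motion conditioned on survival. Without a boundary it would be the measure-valued diffusion of Fleming and Viot \cite{FV}.

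\subsection{Main results}

As in \cite{Tough}, the initial condition enters through the tilted empirical measure
\begin{equation}\label{eq:Y}
\Y_t=\sum_{i=1}^Np_i\,\delta_{(X^i_t,\eta^i_t)},\qquad p_i=\frac{\phi(X^i_t)}{\sum_j\phi(X^j_t)} .
\end{equation}
Let $\nu^N$ be the image of $\Y_0$ under $(x,\eta)\mapsto(x/R,\eta)$. We begin with the case where $N$ is at least of order $R^2$.

\begin{theo}\label{theo:critical}
Suppose that $\Theta R^2/N\to\theta\in[0,\infty)$ and that $\nu^N\to Z_0\neq0$ vaguely on $D\times\K$. Then the killed Wright-Fisher process $Z$ in $D$ of rate $\theta$ started from $Z_0$ exists, and $|Z_t|>0$ almost surely for each $t$. Moreover, $(\mu^N_t)_{t>0}$ converges to $(Z_t/|Z_t|)_{t>0}$ in finite-dimensional distributions, for the weak topology.
\end{theo}

With fewer particles there is a single cluster, however large the domain is.

\begin{theo}\label{theo:cluster}
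There are $c,C>0$ such that, if $C\leq N\leq cR^2$, the following hold for every initial configuration.
\begin{enumerate}
\item The particles at time $Nt$ all descend from one particle at time $0$, except with probability at most $Ce^{-ct}$.
\item For $s\geq t\geq2$, the set of positions at time $Ns$ has diameter at most $Ct\sqrt N$, except with probability at most $Ce^{-ct}+CtN^{-20}$.
\end{enumerate}
\end{theo}

Our main theorem describes how this cluster moves.

\begin{theo}\label{theo:reflected}
Suppose that $N/R^2\to0$ and $R/N\to\alpha\in[0,\infty)$. Suppose that the spatial marginal of $\nu^N$ converges weakly to a probability measure $\nu$ on $D$. Let $B$ be the diffusion in $\bar D$ with initial law $\nu$ and generator
\[
\A+\alpha\,v\cdot\nabla ,
\]
reflected at $\partial D$ in the direction $A\vec n$, where $\vec n$ is the inner normal. Then $(\bar\mu^N_t)_{t>0}$ converges to $(\delta_{B_t})_{t>0}$ in finite-dimensional distributions.
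\end{theo}

Simulations are run until the initial condition is forgotten, and our estimates also cover this. Let $\psi>0$ be the principal Dirichlet eigenfunction of $\A$ in $D$, with $\int_D\psi=1$.

\begin{cor}\label{cor}
Take arbitrary initial configurations and arbitrary times $t_N\to\infty$.
\begin{enumerate}
\item If $N/R^2\to\infty$, then $\bar\mu^N_{t_N}\to\psi(y)\,dy$ in probability.
\item If $N/R^2\to0$ and $R/N\to\alpha\in[0,\infty)$, then $\bar\mu^N_{t_N}\to\delta_{B_\infty}$ in distribution, where $B_\infty$ has density on $D$ proportional to $\exp(2\alpha\,y\cdot A^{-1}v)$.
\end{enumerate}
\end{cor}

Thus for $R\ll N\ll R^2$ the mean particle density is asymptotically uniform. The algorithm returns the Neumann ground state in place of the Dirichlet one.

\begin{rmk}[The second transition occurs]
If $L_0$ is reversible, integration by parts gives $v_j=2\hp(\zeta\,\Q\xi_j)=0$. In general $v$ need not vanish. Take $d=2$, $a=\mathrm{Id}$ and a non-constant $\kappa=\kappa(x_2)$. Compute $\lambda$, $\phi=\phi(x_2)$, $\pi$ and $\Theta$ for $b=0$, and then set $b=(2\lambda\phi-\Theta,0)$. This shear flow changes none of these four objects, and \eqref{eq:centred} holds. We may take $\chi_1=\zeta$, which gives $v_1=-\hp(|\nabla\zeta|^2)<0$.
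\end{rmk}

\begin{rmk}
When $N\ll R$, Theorem \ref{theo:cluster} still applies, but we do not identify the motion of the cluster.
\end{rmk}

\subsection{Background and related results}

For a fixed domain, convergence of the empirical measure to the conditioned law goes back to \cite{BHM} and holds very generally \cite{Vill}. Cardaliaguet, Cirant, Jackson and Souganidis \cite{CCJS} recently obtained sharp time-uniform rates for Brownian motion in a fixed smooth domain. In \cite{Tough} the domain is also fixed, so the positions equilibrate long before the colours change. In Theorem \ref{theo:critical} these two timescales can coincide, and in Theorem \ref{theo:reflected} their order is reversed.

Clustering has been studied in reactor physics, mainly through simulations and correlation functions \cite{Dum14,Mul}. The comparison between the coalescence time and the time needed to cross the domain comes from that literature. Dumonteil, Bruna, Malvagi, Onillon and Richet \cite{Dum17} observed that clustering near an absorbing boundary distorts the estimated eigenvector, and they proposed a nonlinear diffusion equation for the effect. The picture of a flattened profile in a homogeneous medium is due to them. We know of no published proof of a reflected limit, and of no earlier appearance of the velocity $v$.

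With constant $\kappa$ and no boundary, the system is a neutral Moran model. Its scaling limit is a cloud that wanders like a Brownian motion, as shown by Dawson and Hochberg \cite{DH}. On discrete state spaces, Journel, Leli\`evre and Reygner \cite{JLR} proved that fast killing condenses the Fleming-Viot system to a point. Lin and Lu \cite{LL} showed that, for fixed $N\geq3$, the surviving ancestry can circulate on a triangle even when the motion is reversible. This suggests that a smaller drift may remain when $v=0$. A one-particle analogue of our boundary behaviour is the theorem of Burdzy and Chen \cite{BC} that Brownian motion conditioned to survive successive short intervals converges to reflected Brownian motion.

The tilted measure \eqref{eq:Y} and the constant $\Theta$ are due to Tough, who was guided by Katzenberger \cite{Katz}. The weight $W$ in Section \ref{sec:char} is a tilted version of the weight used in \cite{Vill}. Lemma \ref{lem:displacement} adapts Iscoe's use of exploding test functions \cite{Iscoe}. Proposition \ref{prop:unique} is a moment formula of the type found in \cite{DH,CLS}, with a discontinuous resampling rate.

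\subsection{Heuristics for the proof of Theorem \ref{theo:reflected}}

Ancestral lines coalesce in time of order $N$, so the cluster has size of order $\sqrt N$. Put $\eps=\sqrt N/R$. A particle that hits the boundary is replaced inside the cluster, so the boundary pushes the cluster away.

The main difficulty is the direction of this push. A macroscopic time interval contains about $\eps^{-2}$ windows of length $N$. The cluster touches the boundary in about $\eps^{-1}$ of them, and each contact can move it a macroscopic distance of order $\eps$ along the boundary. The total is of order one, so a cancellation is needed. We obtain it from a version of Theorem \ref{theo:critical} in a half-space. The limit there has a reflection symmetry that the periodic medium lacks. This argument gives no rate, so the number of contacts must be bounded by $C/\eps$ without any logarithmic loss.

In the bulk, the tilt by $\phi$ leaves a drift of order $1/N$. This is negligible after averaging over times of order $N$, but not obviously so over times $R^2\gg N$. We remove it with a corrector that is nonlinear in $\Y_t$. What remains is a velocity $v/N$, which moves the cluster a macroscopic distance $vR/N$ in time $R^2$.

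\subsection{Structure of the paper}

Section \ref{sec:notation} fixes notation and test functions, and Section \ref{sec:char} contains the calculations for $\Y_t$. Theorems \ref{theo:cluster}, \ref{theo:critical} and \ref{theo:reflected} are proved in Sections \ref{sec:cluster}, \ref{sec:critical} and \ref{sec:reflected} respectively. Corollary \ref{cor} is proved at the end of Section \ref{sec:reflected}.

\section{Notation for the proofs}\label{sec:notation}

After a linear change of variables we may assume that $\A=\frac12\Delta$. This changes the period lattice, which is harmless. Constants $c,C>0$ do not depend on $N$, $R$ or the configuration, and $N$ and $R$ are assumed large. For a function $h(x,\eta)$ we write $h_i=h(X^i,\eta^i)$ and $\osc h=\max_{i,j}|h_i-h_j|$. Derivatives act on the position only. Note that $c/N\leq p_i\leq C/N$.

Let $\rho(x)$ be the distance from $x$ to $\partial D_R$. For some $\delta_D>0$ it is smooth on $\{\rho\leq2\delta_DR\}$, where $|\nabla^k\rho|\leq C_kR^{1-k}$.

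Let $Q_s$ be the semigroup of $\Q$ on the torus. For smooth periodic $w$,
\begin{equation}\label{eq:mix}
\|Q_sw-\hp(w)\|_{C^2}\leq C_we^{-cs}.
\end{equation}
Given a scale $\ell\geq1$ and a point $z$, put $y=(x-z)/\ell$; we take $z=0$ unless stated otherwise. For a function $f$ of $y$, and possibly of the colour, set
\[
f^\ell(x)=f(y)+\ell^{-1}\chi(x)\cdot\nabla f(y)+\ell^{-2}\sum_{j,k}\tilde\chi_{jk}(x)\,\partial_j\partial_kf(y).
\]
Here $\tilde\chi$ is the smooth second-order corrector of periodic homogenisation \cite{BLP}. If the derivatives of $f$ of orders $1$ to $4$ are bounded by $M$, then
\begin{equation}\label{eq:hom}
|f^\ell(x)-f(y)|+|\nabla f^\ell(x)|+\big|\ell^2\Q f^\ell(x)-\tfrac12\Delta f(y)\big|\leq CM/\ell .
\end{equation}

The correctors spoil both positivity and boundary values. The next lemma restores them.

\begin{lem}\label{lem:test}
Let $U$ be smooth and non-decreasing on $[0,\infty)$, with $U(0)=0$ and $U',U''\geq1$ on $[0,1]$. Suppose that $U$ is constant on $[\delta_DR/\ell,\infty)$ and that its derivatives of orders $1$ to $4$ are bounded by $M$. If $\ell$ and $R/\ell$ are large enough, there is a smooth $h\geq0$ that vanishes on $\partial D_R$ and satisfies
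\begin{gather*}
|h-U(\rho/\ell)|+|\nabla h|+|\Q h|\leq C/\ell,\\
\ell^2\Q h\geq c\ \text{ on }\{\rho\leq\ell\},\qquad \ell^2\Q h=\tfrac12U''(\rho/\ell)+O(1/\ell+\ell/R)\ \text{ on }\{\rho>\ell\}.
\end{gather*}
The constants and thresholds depend on $U$ only through $M$. If $U$ is constant on $[2,\infty)$, then $h$ is constant on $\{\rho\geq2\ell\}$.
\end{lem}

\begin{proof}
Let $f(y)=U(\rho(\ell y)/\ell)$, so that $\Delta f=U''+O(\ell/R)$. By \eqref{eq:hom}, $\ell|f^\ell-f|\leq C_0$ for some $C_0$. Take a smooth convex $\Xi$ with $\Xi=0$ on $(-\infty,C_0]$ and $\Xi'=1$ on $[C_0+1,\infty)$. Since $\ell f\geq\rho\wedge\ell$, we have $\Xi'(\ell f^\ell)=1$ where $\rho\geq r_0:=2C_0+1$.

Take a smooth $\Upsilon\geq0$ that equals $e^{M'r}-1$ on $[0,r_0]$ and is constant on $[r_0+1,\infty)$. By ellipticity we can fix $M'$ so that $\Q[\Upsilon(\rho)]\geq1$ on $\{\rho\leq r_0\}$. Choose $c_1>0$ with $c_1|\Q[\Upsilon(\rho)]|\leq1/8$, and set
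\[
h=\ell^{-1}\Xi(\ell f^\ell)+c_1\ell^{-2}\Upsilon(\rho).
\]
By convexity, $\ell^2\Q h\geq\Xi'(\ell f^\ell)\,\ell^2\Q f^\ell+c_1\Q[\Upsilon(\rho)]$. On $\{\rho\leq\ell\}$ we have $\ell^2\Q f^\ell\geq1/4$, and hence $\ell^2\Q h\geq c_1\wedge\frac18$. The other assertions follow from \eqref{eq:hom}.
\end{proof}

We write $\G$ for the generator of the particle system between hits, so $\G$ includes the diffusion and the soft killings. Hits are treated separately. The \emph{mean jump} of a quantity at a hit is its jump averaged over the choice of the copied particle. When applying It\^o's formula we stop at the $n$th hit and let $n\to\infty$, without further comment. Finally,
\[
K_t=N^{-1}\,\#\{\text{hits up to time }t\}.
\]

\section{Characterisation of $\Y_t$}\label{sec:char}

Put $\gamma=(\Gamma(\phi,\phi)+\kappa\phi^2)/\phi$. Expanding $L(\phi^2)$ gives $\Q\phi=\gamma-\lambda\phi$, so $\hp(\gamma)=\lambda\hp(\phi)=\Theta/2$. Define
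\begin{equation}\label{eq:B}
\B(g)=\sum_{k=1}^2\Y(\omega_k)\Y(w_kg),\qquad(\omega_1,w_1)=(1/\phi,\gamma),\quad(\omega_2,w_2)=(\kappa/\phi,\phi).
\end{equation}
We have $\hp(\omega_1)=1$, $\hp(\omega_2)=\lambda$ and $\sum_k\hp(\omega_k)\hp(w_k)=\Theta$. For a function $h$, write $\bar h=h-\Y(h)$. Let $\V(h)$ be the rate of predictable quadratic variation of $\Y(h)$ under $\G$, and let $\V^J(h)$ be the part due to soft killings.

\begin{lem}\label{lem:gen}
For every $h$ that is $C^2$ near the particles,
\begin{align}
\G\Y(h)&=\Y(\Q h)-\frac1N\Big[\B(\bar h)+\Y(1/\phi)\Y(\Gamma(\phi,h))\Big]+O\big(N^{-2}\Y(|\bar h|)\big),\label{eq:drift}\\
N\V(h)&=\B(\bar h^2)+O\big(\Y(|\bar h||\nabla h|+|\nabla h|^2)+N^{-1}\Y(\bar h^2)\big).\label{eq:var}
\end{align}
Moreover $N\V^J(h)\geq c\,\Y(\bar h^2)$, and every jump of $\Y(h)$ has size at most $C\osc h/N$.
\end{lem}

\begin{proof}
Let $m$ be the unweighted empirical measure. Put $q=m(\phi)=1/\Y(1/\phi)$ and $u=\phi\bar h$, so that $m(u)=0$. When particle $i$ is replaced by a copy of particle $j$, the jump of $\Y(h)$ is
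\[
\frac{u_j-u_i}{Nq+\phi_j-\phi_i}=\frac{u_j-u_i}{Nq}-\frac{(u_j-u_i)(\phi_j-\phi_i)}{N^2q^2}+O\Big(\frac{|u_i|+|u_j|}{N^3}\Big).
\]
We sum with the rates $\kappa_i/(N-1)$. Up to $O(N^{-2}\Y(|\bar h|))$, the soft killings contribute the drift
\[
-\Big(1+\frac1N\Big)\frac{m(\kappa u)}q-\frac{m(\kappa)m(u\phi)+m(\kappa u\phi)-q\,m(\kappa u)}{Nq^2}.
\]
The diffusion contributes $m(L_0u)/q-m(\Gamma(u,\phi))/(Nq^2)$. Now \eqref{eq:drift} follows from $Lu=\phi\Q h-\lambda u$ and $\Gamma(u,\phi)=\bar h\Gamma(\phi,\phi)+\phi\Gamma(\phi,h)$. In the same way,
\[
N\V^J(h)=\big(1+O(N^{-1})\big)\frac{m(\kappa)m(u^2)+m(\kappa u^2)}{q^2},\qquad N\big(\V(h)-\V^J(h)\big)=\frac{m(\Gamma(u,u))}{q^2}.
\]
This gives the remaining claims, since $\kappa$ is bounded below.
\end{proof}

\begin{lem}\label{lem:hit}
At a hit by particle $i$, the value $\Y(h)$ is replaced by $(\Y(h)-p_ih_i)/(1-p_i)+\mathsf b$, where, averaging over the copied particle,
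\[
|\E\mathsf b|\leq CN^{-2}\Y(|h|),\qquad\E|\mathsf b|\leq CN^{-1}\Y(|h|),\qquad\E\mathsf b^2\leq CN^{-2}\Y(h^2).
\]
In particular, if $h\geq0$, the mean jump is at most $C\Y(h)/N$. If also $h_i=0$, it is at least $c\Y(h)/N$.
\end{lem}

\begin{proof}
The first term is $\Y'(h)$, where $\Y'$ is the tilted measure of the other particles. If particle $j$ is copied, then $\mathsf b=\phi_j(h_j-\Y'(h))/(Nq+\phi_j-\phi_i)$. The numerators sum to zero over $j\neq i$, and the denominators equal $Nq+O(1)$.
\end{proof}

We record the mass lost through the boundary in the weight
\[
W_t=\prod_{\text{hits up to time }t}(1-p_i)\ \geq\ e^{-CK_t}.
\]
Here $p_i$ is the weight of the dying particle just before the hit. The sum of $W_{s-}p_i$ over the hit times $s\leq t$ is $1-W_t$, so the sum of $W_{s-}$ is at most $CN$. Let $h$ be smooth, bounded and possibly time dependent. By Lemma \ref{lem:hit},
\begin{equation}\label{eq:decomp}
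W_t\Y_t(h)=\Y_0(h)+\int_0^tW_s\,(\partial_s+\G)\Y_s(h)\,ds+M_t-\sum_{\text{hits }s\leq t}W_{s-}p_ih_i+\mathcal E_t .
\end{equation}
Here $M$ is a martingale with $\langle M\rangle_t=\int_0^tW_s^2\V_s(h)\,ds$, and $\mathcal E$ is the sum of the terms $W_s\mathsf b$. The bound on $\sum W_{s-}$ and Doob's inequality give $\E\sup_t\mathcal E_t^2\leq C\|h\|_\infty^2/N$.

The next lemma expresses local equilibrium.

\begin{lem}\label{lem:avg}
Let $w$ be smooth and periodic with $\hp(w)=0$. Let $g=g(y,\eta)$, with $y=(x-z)/\ell$, be bounded together with its first two derivatives. For $t\geq r>0$,
\[
\E|W_t\Y_t(wg)|\leq Ce^{-cr}+C_r(\ell^{-1}+N^{-1/2})+C\,\E[W_{t-r}-W_t].
\]
The same bound holds for $\E|\Y_t(wg)|$ if the last expectation is replaced by the probability of a hit in $(t-r,t]$. The constants depend on $w$ and $g$.
\end{lem}

\begin{proof}
Apply \eqref{eq:decomp} on $[t-r,t]$ to $h=g\,Q_{t-s}w$. Since $(\partial_s+\Q)h=O(1/\ell)$, Lemma \ref{lem:gen} shows that the drift is $O(1/\ell+1/N)$ and that $\V(h)=O(1/N)$. The initial term is $O(e^{-cr})$ by \eqref{eq:mix}, and the sum over hits is $O(W_{t-r}-W_t)$. For the second claim, restart $W$ from $1$ at time $t-r$.
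\end{proof}

Over times much longer than $N$, the term $\B(\bar h)$ in \eqref{eq:drift} must be removed more accurately. We set
\begin{align*}
V(h)&=\Y(h)-\frac1N\sum_{k=1}^2\int_0^\infty\Y(Q_s\omega_k)\,\Y(\bar h\,Q_sw_k)\,ds,\\
\Dr(h)&=\Y(1/\phi)\Y(\Gamma(\phi,h))+\sum_{k=1}^2\int_0^\infty\Y(Q_s\omega_k)\,\Y\big(\Gamma(Q_sw_k,h)\big)\,ds .
\end{align*}
By \eqref{eq:mix} and $\Y(\bar h)=0$, both integrals converge, $|V(h)-\Y(h)|\leq C\osc h/N$ and $|\Dr(h)|\leq C\|\nabla h\|_\infty$.

\begin{lem}\label{lem:corr}
We have
\[
\G V(h)=\Y(\Q h)-\frac{\Dr(h)}N+O\Big(\frac{\Y(|\Q h|)}N+\frac{\osc h+\|\nabla h\|_\infty}{N^2}\Big).
\]
If $h\geq0$ vanishes on $\partial D_R$, the mean jump of $V(h)$ at a hit is non-negative.
\end{lem}

\begin{proof}
Put $w^s=Q_sw_k-\hp(w_k)$. The $k$th integrand in $V(h)$ is
\[
\Pi_s=\Y(Q_s\omega_k)\big[\Y(w^sh)-\Y(w^s)\Y(h)\big].
\]
We evaluate $\G\Pi_s$ at a given configuration. Subtracting a constant from $h$, we may assume that $\max_i|h_i|\leq\osc h$. By Lemma \ref{lem:gen}, up to an error $O(e^{-cs}(\osc h+\|\nabla h\|_\infty)/N)$, the generator acts on $\Pi_s$ by the product rule and replaces each $\Y(f)$ by $\Y(\Q f)$. Since $\Q(w^sh)=h\Q w^s+w^s\Q h+\Gamma(w^s,h)$, the result is
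\[
\partial_s\Pi_s+\Y(Q_s\omega_k)\,\Y(\Gamma(w^s,h))+O\big(e^{-cs}\Y(|\Q h|)\big).
\]
Integrated over $s$ and summed over $k$, the first term gives $-\B(\bar h)$. This cancels the corresponding term of \eqref{eq:drift} and proves the first claim.

For the second claim, Lemma \ref{lem:hit} shows that the mean absolute jump of $\Pi_s$ is at most $Ce^{-cs}\Y(h)/N$. The mean jump of $V(h)$ is therefore at least $(c-C/N)\Y(h)/N$.
\end{proof}

\section{Proof of Theorem \ref{theo:cluster}}\label{sec:cluster}

All estimates in this section hold for every initial configuration.

\subsection{Control of the hits}

Fix a function $U$ as in Lemma \ref{lem:test} that is constant on $[2,\infty)$. Let $h_*$ be the resulting test function at the scale $\ell_*=\delta_*(R\wedge\sqrt N)$, where $\delta_*\in(0,1)$ is a small constant. Define
\[
I_t=\Y_t(h_*),\qquad S_t=I_t+N^{-1/2},\qquad\Lambda_t=\Y_t(\rho\leq2\ell_*),\qquad\tau=\inf\{t\geq0:I_t\leq N^{-1/2}\}.
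\]
The quantity $I_t$ measures the mass away from the boundary, since
\begin{equation}\label{eq:hstar}
(\rho/\ell_*)\wedge1-C/\ell_*\leq h_*\leq C\big((\rho/\ell_*)\wedge1\big).
\end{equation}

\begin{lem}\label{lem:leak}
If $\delta_*$ is small enough, then:
\begin{enumerate}
\item[(a)] $\E S_t^{-40}\leq C$ for $t\geq\ell_*^2$;
\item[(b)] $\Pm(\tau\leq t)\leq C(S_0^{-40}+t/\ell_*^2)N^{-20}$;
\item[(c)] $\E\exp\big(cK_{t\wedge\tau}-C\ell_*^{-2}\int_0^{t\wedge\tau}\Lambda_s\,ds\big)\leq C/S_0$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\ell_*^2\Q h_*\geq c-Ch_*$, and $h_*$ is constant on $\{\rho\geq2\ell_*\}$. Also $\ell_*^2/N\leq\delta_*^2$. For large $N$, Lemma \ref{lem:gen} therefore gives
\[
\ell_*^2\,\G I\geq\max(c-CI-C\delta_*^2,\,-C\Lambda),\qquad\ell_*^2\,\V(h_*)\leq C\delta_*^2\min(S,\Lambda),
\]
with constants independent of $\delta_*$. The jumps of $S$ are $O(N^{-1/2}S)$. So for $p\in\{1,40\}$,
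\[
\G S^{-p}\leq-pS^{-p-1}\G I+p(p+1)S^{-p-2}\V(h_*).
\]
For small $\delta_*$ and a small constant $i_0$, it follows that
\[
\ell_*^2\,\G S^{-p}\leq-cS^{-p-1}\ \text{ if }I\leq i_0,\qquad\ell_*^2\,\G S^{-p}\leq C\Lambda S^{-p}\ \text{ if }I>i_0 .
\]
By Lemma \ref{lem:hit}, the mean jump of $S^{-p}$ at a hit is at most
\[
S^{-p}\Big(-\frac{cI}{NS}+\frac{CI}{N^2S^2}\Big)\leq-\frac{c\,I}{2NS}\,S^{-p}.
\]
Before $\tau$ we have $I/S\geq1/2$. Hence $S^{-1}\exp(cK-C\ell_*^{-2}\int\Lambda)$, stopped at $\tau$, is a supermartingale for suitable constants. As $S\leq C$, this gives (c).

Now take $p=40$ and measure time in units of $\ell_*^2$. The drift of $S^{-p}$ is at most $C-cS^{-p-1}$, so (b) follows from the maximal inequality. For $t\leq1$ the drift of $t^{p+1}S_t^{-p}$ is at most $C+(p+1)(t/S)^p-c(t/S)^{p+1}$, which is bounded above. This gives (a) at $t=1$, and the Markov property gives it at later times.
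\end{proof}

In the rest of this section $\eps=\sqrt N/R$ is at most a small constant. In particular $\ell_*=\delta_*\sqrt N$.

\begin{lem}\label{lem:occ}
If $1\leq T\leq N\wedge(\delta_D/2\eps)^2$, then
\[
\E\int_0^T\Y_{Nt}\big((1+\rho/\sqrt N)^{-2}\big)\,dt\leq C\sqrt T .
\]
\end{lem}

\begin{proof}
Fix a smooth cutoff $\varsigma\geq0$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. Define $U$ by $U(0)=0$ and $U'(r)=(5-4/(1+r))\,\varsigma(r/\sqrt T)$. Then $U\leq C\sqrt T$ and $U''(r)\geq4(1+r)^{-2}-C/\sqrt T$. Let $h$ be given by Lemma \ref{lem:test} with $\ell=\sqrt N$. By Lemma \ref{lem:corr},
\[
N\G V(h)\geq c\,\Y\big((1+\rho/\sqrt N)^{-2}\big)-C\big(T^{-1/2}+N^{-1/2}+\eps+\sqrt T/N\big).
\]
The last bracket is $O(T^{-1/2})$. Moreover $|V(h)|\leq C\sqrt T$, and hits do not decrease $V(h)$ in mean. Taking expectations proves the lemma.
\end{proof}

\subsection{Control of the genealogy}

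\begin{lem}\label{lem:anc}
The probability that the particles at time $Nt$ have no common ancestor at time $0$ is at most $Ce^{-ct}$.
\end{lem}

\begin{proof}
By the Markov property, it suffices to find a constant $T$ such that the particles at time $N(T+1)$ have a common ancestor with probability at least $1/4$. By Lemma \ref{lem:leak}(a), $S_N\geq c$ with probability at least $1/2$. So we may assume that $S_0\geq c$ and aim for probability $1/2$ at time $NT$.

Give the initial particles independent fair colours in $\{0,1\}$. Let $y_t=\Y_t(\eta=1)$, and let $\sigma$ be the first time that $y_t\in\{0,1\}$. Before $\sigma$ we have $y(1-y)\geq c/N$. By Lemma \ref{lem:gen}, the jumps of $y$ are $O(1/N)$, and
\[
N|\G y|\leq Cy(1-y),\qquad N\V^J(\Ind_{\eta=1})\geq cy(1-y).
\]
Let $H(y)=-y\log y-(1-y)\log(1-y)$. Within distance $C/N$ of $y$ we have $H''\leq-c/(y(1-y))$. Thus, before $\sigma$,
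\[
N\G H(y)\leq Cy(1-y)|H'(y)|-c\leq C'y(1-y)-c/2 .
\]
For a large constant $M_1$ we also have $N\G e^{M_1y}\geq y(1-y)$. So $F(y)=H(y)-C'e^{M_1y}$ satisfies $N\G F(y)\leq-c/2$.

At a hit, Lemma \ref{lem:hit} shows that the mean jump of $y$ lies in $[-C(1-y)/N,\,Cy/N]$. By the concavity of $H$, the mean jump of $F(y)$ is at most $C/N$. Therefore
\[
N^{-1}\E[\sigma\wedge\tau\wedge NT]\leq C+C\,\E K_{NT\wedge\tau}\leq C+C\,\E\int_0^T\Lambda_{Nt}\,dt\leq C\sqrt T .
\]
The second inequality uses Lemma \ref{lem:leak}(c) and Jensen's inequality, and the third uses Lemma \ref{lem:occ}. With Lemma \ref{lem:leak}(b), this gives $\Pm(\sigma>NT)\leq1/4$ for a large constant $T$, provided $N$ and $1/\eps$ are large enough. If two initial particles have descendants at time $NT$, then $\sigma>NT$ with conditional probability at least $1/2$. That event therefore has probability at most $1/2$.
\end{proof}

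The \emph{displacement} of a particle is its distance from the initial position of its ancestor, divided by $\sqrt N$.

\begin{lem}\label{lem:displacement}
Let $r,t,k\geq0$. The probability that some particle has displacement at least $r$ at a time $s\leq Nt$ with $K_s\leq k$ is at most $Ce^{C(t+k)-cr}$.
\end{lem}

\begin{proof}
Colour each particle by the initial position of its ancestor. For a unit vector $e$, put $\mathsf z(x,\eta)=e\cdot(\xi(x)-\xi(\eta))/\sqrt N$, so that $\Q\mathsf z=0$. Since $\chi$ is bounded, it suffices to prove the bound with $\mathsf z$ in place of the displacement, for $r\geq1$ and each of the $2d$ coordinate directions.

Let $u=\sinh^{-2}(r-\mathsf z)$. As a function of $\mathsf z$ it satisfies $u'=2u\sqrt{1+u}$ and $u''=4u+6u^2$. Put $Y=\Y(u)$. For a small constant $\delta$, let $\sigma$ be the first time that $Y\geq1$ or $\max_iu_i\geq\delta N$. Then $Y_\sigma\geq c\delta$. Before $\sigma$, we have $|\nabla u|\leq Cu$ and $N\Q u\leq C(u+u^2)$ at every particle, and the jumps of $Y$ are at most $C\delta$.

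The function $\Phi(x)=1-e^{-x}$ satisfies
\[
\Phi(x+x')-\Phi(x)-\Phi'(x)x'\leq-ce^{-x}\min(|x'|^2,|x'|).
\]
For $\beta\geq1/\delta$, Lemma \ref{lem:gen} therefore gives, before $\sigma$,
\[
N\G\Phi(\beta Y)\leq\beta e^{-\beta Y}\Big[CY+C\Y(u^2)-\frac c\delta\big(\Y(u^2)-Y^2\big)\Big].
\]
Fix $\delta$ so small that the total coefficient of $\Y(u^2)$ is negative. The right side is then at most $C\beta Ye^{-\beta Y}$. At a hit, the mean of $Y$ grows by a factor at most $1+C/N$. Set
\[
\beta_s=\delta^{-1}\exp\big(M(t-s/N+k-K_s)\big).
\]
For a large constant $M$, these bounds and the concavity of $\Phi$ show that $\Phi(\beta_sY_s)$ is a supermartingale when stopped at $\sigma$, at $Nt$, or when $K_s>k$. On the event in the lemma it is stopped at $\sigma$, with value at least $\Phi(c)$. The probability of that event is thus at most $C\beta_0\sinh^{-2}r$.
\end{proof}

Let $\F_s$ be the history up to time $Ns$. Let $\dm_s\sqrt N$ be the diameter of the set of all positions occupied during $[Ns,N(s+1)]$. Let $\Omega_{s,s'}$ be the event that $I>N^{-1/2}$ throughout $[Ns,Ns']$. By Lemma \ref{lem:leak}(a) and (b),
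\begin{equation}\label{eq:Omega}
\Pm(\Omega_{s,s'}^c)\leq C(1+s'-s)N^{-20},\qquad1\leq s\leq s'.
\end{equation}

\begin{lem}\label{lem:diam}
There are constants $C_1$ and $c_0>0$ such that, for $s\geq t\geq2$, the event
\[
E_{s,t}=\{\dm_s>C_1t\}\cup\{I_{Ns}<e^{-t}\}
\]
satisfies $\Pm(E_{s,t}\cap\Omega_{s-t+1,s+1}\mid\F_{s-t})\leq Ce^{-c_0t}$.
\end{lem}

\begin{proof}
We may take $s=t$. On $\Omega_{1,t+1}$ we have $S\leq2I$ throughout $[N,N(t+1)]$. We discard from this event four sets, each of probability at most $Ce^{-ct}$.

First, $I_N\wedge I_{Nt}\geq e^{-t}$ by Lemma \ref{lem:leak}(a). Second, $K_{N(t+1)}-K_N\leq Ct$, by Lemma \ref{lem:leak}(c) applied from time $N$. Third, all displacements measured from time $N$ stay below $C_1t/2$ until time $N(t+1)$, by Lemma \ref{lem:displacement} with $C_1$ large. Fourth, the particles at time $Nt$ have a common ancestor at time $N$, by Lemma \ref{lem:anc}. On what remains, $E_{t,t}$ does not occur.
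\end{proof}

Theorem \ref{theo:cluster} follows from Lemma \ref{lem:anc}, Lemma \ref{lem:diam} and \eqref{eq:Omega}. \qed

\section{Proof of Theorem \ref{theo:critical}}\label{sec:critical}

We treat two cases together, since the second is needed for Theorem \ref{theo:reflected}.
\begin{enumerate}
\item[(I)] $\ell=R$, $z=0$, $G=D$ and $\Theta R^2/N\to\theta<\infty$.
\item[(II)] $\ell=\sqrt N=o(R)$ and $\theta=\Theta$. The points $z=z_N$ lie on $\partial D_R$, their inner normals converge to $\vec n$, and $G=\{y:y\cdot\vec n>0\}$. All initial positions are within distance $O(\ell)$ of $z$.
\end{enumerate}
In both cases $\ell_*\asymp\ell$. We rescale space by $y=(x-z)/\ell$ and let $Z^N_t$ be the rescaled measure $W_{\ell^2t}\Y_{\ell^2t}$.

\begin{prop}\label{prop:conv}
Suppose that $Z^N_0\to Z_0\neq0$ vaguely on $G\times\K$. Then the killed Wright-Fisher process $Z$ in $G$ of rate $\theta$ started from $Z_0$ exists, and $|Z_t|>0$ almost surely for each $t$. If $t_k^N\to t_k>0$ for $1\leq k\leq n$, the rescaled measures $\Y_{\ell^2t^N_k}$ converge jointly in distribution to $Z_{t_k}/|Z_{t_k}|$, for the weak topology. The same holds for the unweighted empirical measures.
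\end{prop}

Case (I) is Theorem \ref{theo:critical}.

\begin{proof}
\emph{Step 1: tightness.} Let $f\in\T$. In case (II), compose $f$ with a chart that flattens the rescaled boundary. These charts converge to the identity with all derivatives on compact sets, and we suppress them. Take $h=f^\ell$ in \eqref{eq:decomp}. Since $h=O(1/\ell)$ on the boundary, the sum over hits is $O(1/\ell)$. Put $\bar f=f-\Y(f)$. Lemma \ref{lem:gen} and \eqref{eq:hom} give
\begin{align}
Z^N_t(f)&=Z^N_0(f)+\int_0^tZ^N_s(\tfrac12\Delta f)\,ds-\frac{\ell^2}N\int_0^t\big(W\B(\bar f)\big)_{\ell^2s}\,ds+M^N_t+o(1),\label{eq:ZN}\\
\langle M^N\rangle_t&=\frac{\ell^2}N\int_0^t\big(W^2\B(\bar f^2)\big)_{\ell^2s}\,ds+o(1).\label{eq:MN}
\end{align}
The suprema of the errors over bounded time intervals tend to zero in $L^2$. The drift and the rate of $\langle M^N\rangle$ are bounded, and the jumps are $O(1/N)$. As $\mathcal M$ is compact and $\T$ is dense in $C_0(G\times\K)$, the sequence $Z^N$ is tight in the Skorokhod space over $\mathcal M$, with continuous limits. We pass to a subsequence and, by Skorokhod's representation, assume that $Z^N\to Z$ almost surely.

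\emph{Step 2: the mass near the boundary.} Let $F$ be smooth and concave, with $F(0)=0$, $F''\leq-2$ on $[0,1]$, and $F$ constant on $[2,\infty)$. For small $\delta$, the function $f=\delta^2F(\rho/(\delta\ell))$ satisfies
\[
0\leq f\leq C\delta^2,\qquad\tfrac12\Delta_yf\leq-\Ind_{\rho\leq\delta\ell}+C\delta .
\]
The derivation of \eqref{eq:ZN} applies to this $f$. Taking expectations,
\[
\limsup_N\,\E\int_0^TZ^N_s(\rho\leq\delta\ell)\,ds\leq C_T\,\delta .
\]
Since $Z_0\neq0$, \eqref{eq:hstar} shows that $S_0$ is bounded below. So $K_{\ell^2T}$ is tight, by Lemma \ref{lem:leak}(b) and (c). In case (II), Lemma \ref{lem:displacement} then shows that no mass escapes to infinity. Consequently, for every bounded continuous $g$ on $\Rm^d\times\K$,
\begin{equation}\label{eq:L1}
\E\int_0^T|Z^N_s(g)-Z_s(g)|\,ds\to0 .
\end{equation}

\emph{Step 3: identification.} As $W$ is non-increasing, $\int_r^\infty(W_{t-r}-W_t)\,dt\leq r$. Integrate the bound of Lemma \ref{lem:avg}, let $N\to\infty$, and then let $r\to\infty$. For smooth periodic $w$ and $g\in\{1,f,f^2\}$ this gives
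\[
\E\int_0^T\big|W_{\ell^2s}\Y_{\ell^2s}\big((w-\hp(w))g\big)\big|\,ds\to0 .
\]
By \eqref{eq:B}, we may therefore replace $\B(\bar f)$ by $\Theta\Y(\bar f)=0$ in \eqref{eq:ZN}, and $\B(\bar f^2)$ by $\Theta\Y(\bar f^2)$ in \eqref{eq:MN}. Now $W^2\Y(\bar f^2)=|Z^N|Z^N(f^2)-Z^N(f)^2$. The martingales $M^N$ are bounded in $L^4$ on bounded intervals. Using Step 2 to pass to the limit, we see that $Z$ satisfies Definition \ref{defin:Z}. By Proposition \ref{prop:unique}, the whole sequence converges in distribution.

\emph{Step 4: fixed times.} Let $t^N\to t>0$. Vague convergence gives $\liminf|Z^N_{t^N}|\geq|Z_t|$. By monotonicity of $W$ and \eqref{eq:L1},
\[
\limsup_N\E|Z^N_{t^N}|\leq\frac1\delta\int_{t-2\delta}^{t-\delta}\E|Z_s|\,ds .
\]
By Proposition \ref{prop:unique} with $n=1$, $\E|Z_s|$ is a Brownian survival probability, so it is continuous in $s$. Hence $|Z^N_{t^N}|\to|Z_t|$ in $L^1$, and $Z^N_{t^N}\to Z_t$ weakly in probability. Since $W\geq e^{-CK}$ and $K$ is tight, $|Z_t|>0$ almost surely. Dividing by the mass proves the claim for $\Y$.

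The same argument applies at the times $t^N-r/\ell^2$, so $\E[W_{\ell^2t^N-r}-W_{\ell^2t^N}]\to0$ for each fixed $r$. For smooth $g$, Lemma \ref{lem:avg} with $w=1/\phi-1$ now shows that $\Y(g/\phi)-\Y(g)\to0$ in probability at time $\ell^2t^N$. The unweighted average of $g$ is $\Y(g/\phi)/\Y(1/\phi)$, which completes the proof.
\end{proof}

\section{Proof of Theorem \ref{theo:reflected}}\label{sec:reflected}

Here $\eps=\sqrt N/R\to0$ and $R\leq CN$, so that
\begin{equation}\label{eq:scales}
N^{-1}\leq C\eps^2,\qquad R^{-1}=o(\eps).
\end{equation}
Fix $T>0$, and put $s_0=\lceil\eps^{-1/2}\rceil$ and $s_1=\lceil T\eps^{-2}\rceil$. Constants $C$ may now depend on $T$ and on the test function. Until Subsection \ref{sub:end}, the initial configurations are arbitrary.

For an integer $s$, let $H_s$ be the event that there is a hit in the window $(Ns,N(s+1)]$. Put $\Omega=\Omega_{1,s_1+1}$. Then $\Pm(\Omega^c)\leq CN^{-19}$, while $s_1\leq CN$ and $\dm_s\leq C/\eps\leq C\sqrt N$. So $\Omega^c$ contributes $o(1)$ to every sum below. We decrease $c_0$, if necessary, so that Lemma \ref{lem:anc} also holds with rate $c_0$.

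\subsection{Counting the contacts with the boundary}

For $\vartheta>0$, put
\[
\varpi_s=\exp\Big(-\vartheta\min_i\rho(X^i_{Ns})/\sqrt N\Big).
\]
Start the system at time $Ns$, and let $\mathfrak r$ be the largest displacement before the first hit and before time $N(s+t)$. Then $\sup_{[s,s+t]}\varpi\leq e^{\vartheta\mathfrak r}\varpi_s$. Indeed, if a hit occurs then the right side is at least $1$. By Lemma \ref{lem:displacement} with $k=0$, there is an integer $C_2$ such that, for all small $\vartheta$,
\begin{equation}\label{eq:wgrowth}
\E\Big[\sup_{[s,s+t]}\varpi^2\Bigm|\F_s\Big]\leq Ce^{C_2\vartheta t}\varpi_s^2 .
\end{equation}
We fix such a $\vartheta$ with $(C_2+1)\vartheta\leq c_0/4$. Put $\varpi^*_s=\sup_{[s,s+1]}\varpi$. As $\varpi^*_s=1$ on $H_s$,
\begin{equation}\label{eq:hitprob}
\Pm(H_s\mid\F_{s-u})\leq Ce^{C_2\vartheta u}\varpi^2_{s-u},\qquad0\leq u\leq s .
\end{equation}

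\begin{lem}\label{lem:count}
We have $\sum_{s=0}^{s_1}\E\varpi_s\leq C/\eps$. For integers $t\geq2$,
\begin{equation}\label{eq:tail}
\sum_{s=t}^{s_1}\E[\varpi^*_s;E_{s,t}\cap\Omega]\leq Ce^{-c_0t/4}/\eps .
\end{equation}
Moreover $\E\dm_s\leq C$ for $s_0\leq s\leq s_1$, and
\begin{equation}\label{eq:moment}
\sum_{s=s_0}^{s_1}\E[(1+\dm_s)^2;H_s]\leq C/\eps .
\end{equation}
\end{lem}

\begin{proof}
By the conditional Cauchy--Schwarz inequality, \eqref{eq:wgrowth} and Lemma \ref{lem:diam},
\begin{equation}\label{eq:contract}
\E[\varpi^*_s;E_{s,t}\cap\Omega]\leq Ce^{-c_0t/4}\,\E\varpi_{s-t}.
\end{equation}
Outside $E_{s,t}$, all positions in the window are within $C_1t\sqrt N$ of each other. In that case
\[
\varpi_s\leq C_t\int_s^{s+1}\Y_{Ns'}\big((1+\rho/\sqrt N)^{-2}\big)\,ds'.
\]
By \eqref{eq:scales}, we can cover $[0,s_1+1]$ by a bounded number of intervals to which Lemma \ref{lem:occ} applies. So $\Sigma=\sum_{s\leq s_1}\E\varpi_s$ satisfies
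\[
\Sigma\leq C_t/\eps+Ce^{-c_0t/4}\,\Sigma .
\]
Choosing a large constant $t$ gives $\Sigma\leq C/\eps$. Then \eqref{eq:tail} follows from \eqref{eq:contract}. Next,
\[
\E[(1+\dm_s)^2;H_s\cap\Omega]\leq C\Pm(H_s)+C\sum_{t=2}^{s_0}t\,\E[\varpi^*_s;E_{s,t}\cap\Omega]+C\eps^{-2}e^{-c_0s_0}.
\]
Summing over $s$, and using \eqref{eq:tail} and \eqref{eq:hitprob} with $u=0$, proves \eqref{eq:moment}. The bound on $\E\dm_s$ follows in the same way from Lemma \ref{lem:diam} alone.
\end{proof}

\subsection{The direction of reflection}

Let $g\in C^\infty(\bar D)$ have zero normal derivative on $\partial D$, and extend it smoothly to $\Rm^d$. Let $V_t$ be the value of $V(g^R)$ at time $t$. We abbreviate $\Y_t(g(\cdot/R))$ to $\Y_t(g)$. By \eqref{eq:hom}, Lemma \ref{lem:corr} and \eqref{eq:scales},
\begin{equation}\label{eq:Vbounds}
V_t=\Y_t(g)+o(\eps),\qquad N|\G V_t|\leq C\eps^2,
\end{equation}
uniformly in the configuration. Define
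\[
J_s=V_{N(s+1)}-V_{Ns}-\int_{Ns}^{N(s+1)}\G V_t\,dt .
\]
Without hits, $J_s$ would be a martingale increment.

\begin{prop}\label{prop:push}
We have $\sum_{s=s_0}^{s_1}|\E J_s|\to0$.
\end{prop}

\begin{proof}
Fix an integer $u\geq2$ and put $r=(C_2+1)u$. Let $\mathcal K$ be the set of configurations with
\[
\min_i\rho(X^i)\leq r\sqrt N,\qquad\max_{i,j}|X^i-X^j|\leq C_1r\sqrt N,\qquad I\geq e^{-r}.
\]
Let $\mathcal K_s$ be the event that the configuration at time $Ns$ lies in $\mathcal K$. We split $\E J_s$ according to whether $\mathcal K_{s-u}$ occurs.

\emph{Step 1: configurations outside $\mathcal K$.} Let $\sigma$ be the time of the first hit after $Ns$. The part of $J_s$ accumulated strictly before $\sigma$ has conditional mean zero given $\F_s$, by optional stopping. The remaining part vanishes outside $H_s$. By \eqref{eq:Vbounds}, its size is at most $C\eps(1+\dm_s)$. The Cauchy--Schwarz inequality and \eqref{eq:moment} give
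\[
\sum_{s=s_0}^{s_1}|\E[J_s;\mathcal K_{s-u}^c]|\leq C\Big(\eps\sum_{s=s_0}^{s_1}\Pm(H_s\cap\mathcal K_{s-u}^c)\Big)^{1/2}.
\]
On $\mathcal K^c_{s-u}$, either $\varpi_{s-u}\leq e^{-\vartheta r}$ or $E_{s-u,r}$ occurs. By \eqref{eq:hitprob} and Lemma \ref{lem:count}, the expression in parentheses is at most
\[
Ce^{C_2\vartheta u}\big(e^{-\vartheta r}+e^{-c_0r/4}\big)+o(1)\leq Ce^{-\vartheta u}+o(1).
\]

\emph{Step 2: configurations in $\mathcal K$.} We claim that
\begin{equation}\label{eq:claim}
\limsup_N\ \sup_{\mathcal K}\ \eps^{-1}|\E J_u|\leq Cre^{-c_0u},
\end{equation}
where the supremum is over initial configurations. Take any sequence of configurations in $\mathcal K$. Choose $z\in\partial D_R$ within distance $Cr\sqrt N$ of all the particles, and put $y=(x-z)/\sqrt N$. Colour each particle by the initial value of $y$ of its ancestor, so that $\K$ is a closed ball of radius $Cr$. The vector $e=\nabla g(z/R)$ is tangent to the boundary at $z$.

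Along a subsequence, $e$ and the normal at $z$ converge, and we are in case (II) of Proposition \ref{prop:conv}. The limit $Z_0$ is carried by $\{y=\eta\}$. It is non-zero by \eqref{eq:hstar}, because $I_0\geq e^{-r}$.

Let $y^*$ be the largest value of $|y|$ reached by a particle up to time $N(u+1)$. Lemmas \ref{lem:leak} and \ref{lem:displacement} give $\Pm(y^*>x)\leq C_u(e^{-cx}+N^{-20})$. Also $y^*\leq C\sqrt N$, so $y^*$ is bounded in $L^2$. Taylor's formula and \eqref{eq:Vbounds} now give
\[
\eps^{-1}\E J_u=\E\big[\Y_{N(u+1)}(e\cdot y)-\Y_{Nu}(e\cdot y)\big]+o(1).
\]
We write $e\cdot y=e\cdot\eta+e\cdot(y-\eta)$. The first part contributes nothing if the particles at time $Nu$ have a common ancestor. By Lemma \ref{lem:anc}, its contribution is at most $Cre^{-c_0u}$ in absolute value.

For the second part, let $\iota$ be the map of $G\times\K$ that reverses the tangential component of $y-\eta$ and fixes $\eta$ and $y\cdot\vec n$. It preserves $\T$, the Laplacian and $Z_0$. By uniqueness, it preserves the law of $Z$. The limit of $e$ is tangential, so the limit of $e\cdot(y-\eta)$ is odd under $\iota$. Proposition \ref{prop:conv} and the bound on $y^*$ therefore give $\E\Y_{Nt}(e\cdot(y-\eta))\to0$ for $t=u$ and $t=u+1$. This proves \eqref{eq:claim}.

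\emph{Step 3: conclusion.} On $\mathcal K_s$ we have $\varpi_s\geq e^{-\vartheta r}\geq e^{-c_0u/4}$. Hence $\sum_{s\leq s_1}\Pm(\mathcal K_s)\leq Ce^{c_0u/4}/\eps$. By Step 1, \eqref{eq:claim} and the Markov property,
\[
\limsup_N\sum_{s=s_0}^{s_1}|\E J_s|\leq Ce^{-\vartheta u/2}+Cue^{-3c_0u/4}.
\]
The constant $C$ does not depend on $u$, and we let $u\to\infty$.
\end{proof}

\subsection{The drift in the bulk}

Put $\mathcal L=\frac12\Delta+\alpha v\cdot\nabla$.

\begin{prop}\label{prop:bulk}
We have $\displaystyle\E\int_{Ns_0}^{Ns_1}\big|\G V_t-R^{-2}\Y_t(\mathcal Lg)\big|\,dt\to0$.
\end{prop}

\begin{proof}
The time interval has length $O(R^2)$. In window $s$ we have $\osc g^R\leq C\eps(1+\dm_s)$, and $\E\dm_s\leq C$. As $N^{-2}\leq CR^{-2}$, the error terms of Lemma \ref{lem:corr} are negligible. By \eqref{eq:hom}, $R^2\Q g^R$ may be replaced by $\frac12\Delta g$.

It remains to treat $-\Dr(g^R)/N$. For smooth periodic $w$,
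\[
R\,\Gamma(w,g^R)=\sum_j\Gamma(w,\xi_j)\,\partial_jg(\cdot/R)+O(\|\nabla w\|_\infty/R).
\]
By \eqref{eq:moment}, the expected proportion of windows containing a hit is $O(\eps)$. So the second part of Lemma \ref{lem:avg}, with $\ell=R$, lets us replace each periodic factor in $R\,\Dr(g^R)$ by its $\hp$-average. The time average of the resulting error tends to zero in $L^1$; the integral over $s$ in $\Dr$ is handled by \eqref{eq:mix} and dominated convergence. Since $\hp(Q_s\omega_1)=1$ and $\hp(Q_s\omega_2)=\lambda$, this replaces $R\,\Dr(g^R)$ by
\[
\sum_j\hp\big(\Gamma(\tilde\zeta,\xi_j)\big)\,\Y(\partial_jg),\qquad\tilde\zeta=\phi+\int_0^\infty Q_s(\gamma+\lambda\phi-\Theta)\,ds .
\]
Finally,
\[
\Q\tilde\zeta=(\gamma-\lambda\phi)-(\gamma+\lambda\phi-\Theta)=\Theta-2\lambda\phi .
\]
So $\tilde\zeta-\zeta$ is constant, and by \eqref{eq:Av} the sum equals $-\Y(v\cdot\nabla g)$. As $R/N\to\alpha$, the proposition follows.
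\end{proof}

\subsection{Conclusion of the proof}\label{sub:end}

With Neumann boundary conditions, $\mathcal L$ is self-adjoint in $L^2(D,e^{2\alpha v\cdot y}dy)$ and generates $B$. Its eigenfunctions are smooth on $\bar D$ and span a dense subspace of $C(\bar D)$. Let $g$ be one of them, with $\mathcal Lg=-\beta g$. Put $F_N(t)=\E\Y_{R^2t}(g)$ and $t_0=\eps^2s_0\to0$. Propositions \ref{prop:push} and \ref{prop:bulk} give
\[
F_N(t)-F_N(t_0)+\beta\int_{t_0}^tF_N(t')\,dt'\to0
\]
uniformly over the multiples $t$ of $\eps^2$ in $[t_0,T]$. Within a window, $F_N$ varies by at most $C\eps\,\E\dm_s=O(\eps)$. By Gronwall's lemma, for arbitrary initial configurations,
\begin{equation}\label{eq:final}
F_N(T)=e^{-\beta T}F_N(t_0)+o(1).
\end{equation}

Now assume that the spatial marginal of $\nu^N$ converges to $\nu$. For non-negative $f\in C_c^\infty(D)$, let $h(x)=f(\xi(x)/R)$. This function is non-negative and vanishes near $\partial D_R$. Also $\Q h=O(R^{-2})$, because $\Q\xi=0$. By Lemma \ref{lem:corr}, $\G V(h)=O(R^{-2})$ and hits do not decrease $V(h)$ in mean. Hence $\liminf\E\Y_{R^2t_0}(f)\geq\nu(f)$. As $\nu(D)=1$, these inequalities force the spatial marginal of the rescaled measure $\E\Y_{R^2t_0}$ to converge weakly to $\nu$. So \eqref{eq:final} gives $F_N(T)\to e^{-\beta T}\nu(g)=\E g(B_T)$.

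By Theorem \ref{theo:cluster}, the rescaled diameter at time $R^2T$ tends to zero in probability. Thus $\bar\mu^N_T$ and the spatial marginal of the rescaled measure $\Y_{R^2T}$ converge jointly in distribution to the same Dirac mass $\delta_{B_T}$. This holds for every $T>0$ and every sequence of initial configurations as in the theorem. Since $B_T\in D$ almost surely, we may apply it again from time $R^2T$. The Markov property and induction give convergence of all finite-dimensional distributions. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
Fix $T$ and restart the system at time $R^2(t_N-T)$.

In the first case, Lemma \ref{lem:leak}(a) shows that $I\geq\delta$ at that time, except with probability $C\delta+o(1)$. For such configurations, \eqref{eq:hstar} and Hopf's lemma show that every vague limit $Z_0$ satisfies $Z_0(\psi)\geq c\delta$. By Theorem \ref{theo:critical} with $\theta=0$, the corresponding limit of $\bar\mu^N_{t_N}$ is the normalised solution at time $T$ of the Dirichlet heat equation started from $Z_0$. By the spectral gap, it is within $Ce^{-cT}/\delta$ of $\psi(y)\,dy$ in total variation. Let $T\to\infty$ and then $\delta\to0$.

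In the second case, \eqref{eq:final} gives $\limsup|\E\Y_{R^2t_N}(g)|\leq e^{-\beta T}\|g\|_\infty$ for every non-constant Neumann eigenfunction $g$. As $T$ is arbitrary, the mean spatial measure converges to the invariant law of $B$. Theorem \ref{theo:cluster} shows that the rescaled diameter tends to zero in probability. Undoing the linear change of variables gives the stated density.
\end{proof}

\appendix
\section{Proof of Proposition \ref{prop:unique}}\label{app}

Let $P_t$ be the semigroup of one particle of the killed Moran model, on $(G\times\K)\cup\{\partial\}$. Let each of $f_1,\ldots,f_n$ be a constant plus the product of a function in $C_c^\infty(G)$ and a function in $C(\K)$. Up to an additive constant, $P_tf_i$ is smooth in $(t,y)$ up to the boundary and vanishes there. In a half-space it also decays rapidly together with its derivatives, by the reflection principle. The martingale problem, with a cutoff in the half-space case, shows that $\hat Z_s(P_{t-s}f_i)$ is a martingale for $s\leq t$.

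Write $h_i=P_{t-s}f_i$. The covariation of two of these martingales has rate
\[
\theta\big(|Z_s|Z_s(h_ih_j)-Z_s(h_i)Z_s(h_j)\big),
\]
since this expression is unaffected by additive constants. Let $\mathcal J$ be the bounded operator describing the resampling jumps of the killed Moran model. Applying It\^o's formula to the product of the $n$ martingales, we find that $\mathsf m_t=\E[\hat Z_t^{\otimes n}]$ satisfies
\[
\mathsf m_t=\mathsf m_0P_t^{\otimes n}+\int_0^t\mathsf m_s\,\mathcal J\,P_{t-s}^{\otimes n}\,ds
\]
when tested against $f_1\otimes\cdots\otimes f_n$. Such products determine finite signed measures, so this is an identity of measures. By Gronwall's lemma in total variation, it has only one bounded solution. The law of the killed Moran model is a solution, which proves the sampling formula.

As $\mathcal M$ is compact, these moments determine the law of $Z_t$ for every initial law. Uniqueness in law and the Markov property follow from \cite[Theorem 4.4.2]{EK}. \qed

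\end{document}
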